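\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Stanley decompositions of symbolic powers]{An explicit Stanley decomposition of symbolic powers of cover ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J(G)\subseteq S=\mathbb{K}[x_1,\dots,x_n]$ be the cover ideal of a graph $G$ with ordered matching number $\nu_o(G)$. Seyed Fakhari proved that $\sdepth(J(G)^{(k)})\geq n-\nu_o(G)$ and $\sdepth(S/J(G)^{(k)})\geq n-\nu_o(G)-1$ for all $k\geq 1$. We give a short proof which uses no induction and no earlier result on Stanley depth: we group the monomials according to the lightest neighbor of each vertex, and each group turns out to be a Stanley space. We also give short proofs of the accompanying results on depth, monotonicity and Stanley's inequality. A variant of the argument yields Stanley's inequality for the high symbolic powers of every squarefree monomial ideal.
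\end{abstract}

\subjclass[2020]{Primary: 13C15, 05E40; Secondary: 13F55}

\keywords{Stanley depth, Cover ideal, Symbolic power, Ordered matching number}

\maketitle

\section{Introduction} \label{sec1}

Fix a field $\mathbb{K}$, put $S=\mathbb{K}[x_1,\dots,x_n]$, and let $M$ be a finitely generated $\mathbb{Z}^n$-graded $S$-module. A {\it Stanley decomposition} of $M$ writes the vector space $M$ as a finite direct sum of {\it Stanley spaces} $u\mathbb{K}[Z]$. Here $u\in M$ is homogeneous, $Z$ is a set of variables, and $u\mathbb{K}[Z]$ is required to be free over $\mathbb{K}[Z]$. The {\it Stanley depth} $\sdepth(M)$ is the largest $d$ for which some such decomposition has $|Z|\geq d$ in every summand. Stanley \cite{s} conjectured that
$$\depth(M)\leq \sdepth(M),$$
and this is now called {\it Stanley's inequality}. It fails in general \cite{dgkm}, which led Seyed Fakhari to the following question.

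\begin{ques}[{\cite[Question 1.2]{sf}}] \label{q}
For a squarefree monomial ideal $I$, does Stanley's inequality hold for $I^{(k)}$ and $S/I^{(k)}$ once $k$ is large enough?
\end{ques}

He answered it for the cover ideal $J(G)$ of a graph $G$ on $n$ vertices. His main theorem \cite[Theorem 3.5]{sf} states that, for all $k\geq 1$,
$$\sdepth(J(G)^{(k)})\geq n-\nu_o(G) \quad {\rm and} \quad \sdepth(S/J(G)^{(k)})\geq n-\nu_o(G)-1,$$
where $\nu_o(G)$ is the ordered matching number. Stanley's inequality for $k\geq 2\nu_o(G)-1$ then follows from the depth formula of Hoa, Kimura, Terai and Trung \cite[Theorem 3.4]{hktt}.

The proof in \cite{sf}, which is the only one we know of, is an induction on $k$ plus the number of edges, and each step descends through a chain of $n$ colon ideals. The case $k=1$ is a separate induction, carried out in \cite{s4}. The argument also needs two further lemmas of \cite{s4}, and results on the behavior of Stanley depth under colons and under multiplication by a monomial.

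In Theorem \ref{main} we prove both inequalities at once, by writing down the decomposition. We regard the exponents of a monomial as weights on the vertices, and let each vertex record the weight of its lightest neighbor, provided that this weight is below a threshold. The monomials with a given record form a Stanley space, and joining the recorded neighbors to vertices that chose them gives an ordered matching. Nothing beyond the definitions is used.

The remaining results of \cite{sf} follow quickly. We prove the depth formula in Theorem \ref{ldepth} and the monotonicity of Stanley depth in Theorem \ref{mono}, both without polarization, and we deduce Stanley's inequality in Corollary \ref{sineq}. Section \ref{sec4} is a supplement on which none of this depends. There a variant of the method answers Question \ref{q} in general.

Two ingredients of our proof have precedents. Breaking ties by a small perturbation is a standard device in linear programming, and Beck and Sottile \cite{bs} used it to decompose sets of lattice points. Sorting edges by vertex weights in order to obtain an ordered matching is done by Hang, Tam and Vu \cite[Section 2]{htv} in their study of depth. The link between vertex covers and ordered matchings goes back to Constantinescu and Varbaro \cite{cv}.

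\section{Preliminaries} \label{sec2}

Throughout, $G$ is a simple graph on the vertex set $\{1,\dots,n\}$, and $N_G(j)$ is the set of neighbors of $j$. Isolated vertices are allowed. We assume that $G$ has an edge, since otherwise $J(G)=S$ and there is nothing to prove. The {\it cover ideal} of $G$ and its {\it symbolic powers} are
$$J(G)=\bigcap_{\{i,j\}\in E(G)}(x_i,x_j), \qquad J(G)^{(k)}=\bigcap_{\{i,j\}\in E(G)}(x_i,x_j)^k.$$
Thus a monomial $x^\alpha$ lies in $J(G)^{(k)}$ exactly when $\alpha_i+\alpha_j\geq k$ for every edge $\{i,j\}$.

\begin{dfn}[\cite{cv}] \label{om}
Pairwise disjoint edges $\{a_1,b_1\},\dots,\{a_r,b_r\}$ of $G$ form an {\it ordered matching} if no two of $a_1,\dots,a_r$ are adjacent, and $a_i$ is adjacent to $b_j$ only when $i\leq j$. The largest possible $r$ is the {\it ordered matching number} $\nu_o(G)$.
\end{dfn}

A {\it box} with {\it fixed set} $F\subseteq\{1,\dots,n\}$ is a nonempty set of monomials obtained by prescribing the exponent of $x_i$ for each $i\in F$, and imposing a lower bound on each of the other exponents. In other words, it is the monomial basis of a space $u\mathbb{K}[x_i\mid i\notin F]$. For a monomial ideal $I$, a Stanley decomposition of $I$ (resp.\ $S/I$) is therefore the same as a partition of the monomials inside (resp.\ outside) $I$ into finitely many boxes.

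In computing depth, and only there, we use the depth lemma, the Auslander--Buchsbaum formula, and the standard inequality \cite[Corollary 1.3]{r}
\begin{equation} \label{colon}
\depth(S/I)\leq \depth(S/(I:u)),
\end{equation}
valid for every monomial ideal $I$ and every monomial $u\notin I$.

\section{Main results} \label{sec3}

We begin with the main theorem of \cite{sf}.

\begin{thm} \label{main}
For every integer $k\geq 1$,
$$\sdepth(J(G)^{(k)})\geq n-\nu_o(G) \quad {\rm and} \quad \sdepth(S/J(G)^{(k)})\geq n-\nu_o(G)-1.$$
\end{thm}

\begin{proof}
Given a monomial $u=x^\alpha$, assign to the vertex $i$ the {\it weight} $w_i=\alpha_i+2^{-i}$. The added fractions serve as labels: the number $w_i$ determines the vertex $i$, and for $i\neq j$ the number $w_i+w_j$ determines the pair $\{i,j\}$. Set
\begin{align*}
t&=\min\big(\{k\}\cup\{w_i+w_j\mid \{i,j\}\in E(G)\}\big),\\
m_j&=\min\big(\{t/2\}\cup\{w_i\mid i\in N_G(j)\}\big) \qquad (1\leq j\leq n),
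\end{align*}
and call $(t,m_1,\dots,m_n)$ the {\it type} of $u$. Its entries are multiples of $2^{-n-1}$ between $0$ and $k$, so there are finitely many types. Since $2^{-i}+2^{-j}<1$ for $i\neq j$, we have $u\in J(G)^{(k)}$ if and only if $t=k$.

Let $A$ be the set of vertices which have weight less than $t/2$ and are the lightest neighbor of some vertex. If $t=k$, put $F=A$. If $t<k$, then $t=w_p+w_q$ for an edge $\{p,q\}$ with $w_p<w_q$, and we put $F=A\cup\{q\}$. Note that $p\in A$ in this case, because $w_p<t/2$ and $p$ is the lightest neighbor of $q$.

\medskip
{\bf Claim 1.} $|A|\leq \nu_o(G)$.

{\it Proof of Claim 1.} List $A$ as $a_1,\dots,a_r$ by decreasing weight, and let $b_i$ be a vertex whose lightest neighbor is $a_i$. The $b_i$ are then distinct. No two vertices of $A$ are adjacent, since their weights add up to less than $t$. In particular, no $b_i$ lies in $A$. If $a_i$ is adjacent to $b_j$, then $a_i$ weighs at least as much as $a_j$, so $i\leq j$. Hence the edges $\{a_i,b_i\}$ form an ordered matching.

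\medskip
{\bf Claim 2.} The monomials of the same type as $u$ form a box with fixed set $F$.

{\it Proof of Claim 2.} It suffices to show that a monomial $v$, with weights $z_1,\dots,z_n$, has the type of $u$ if and only if
\begin{itemize}
\item[(a)] $z_i=w_i$ for all $i\in F$;
\item[(b)] $z_i\geq m_j$ whenever $i\in N_G(j)$;
\item[(c)] $z_j\geq t-m_j$ whenever $m_j<t/2$.
\end{itemize}

Suppose that $v$ has the type of $u$. Then (b) is immediate. If $m_j<t/2$, then $m_j$ is the weight of a neighbor $i$ of $j$, both for $u$ and for $v$, and the labels show that it is the same neighbor. This gives (a) on $A$, and it gives (c) because $z_i+z_j\geq t$. If $t<k$, the labels also force $z_p+z_q=t$, so $z_q=w_q$.

Conversely, assume (a)--(c). Every edge $\{i,j\}$ satisfies $z_i+z_j\geq t$. Indeed, this is clear unless one end, say $i$, has $z_i<t/2$, and then $m_j\leq z_i<t/2$ by (b), so (c) applies. If $t<k$, equality holds on $\{p,q\}$ by (a). Thus $v$ has the same $t$ as $u$. By (b), the $j$-th minimum for $v$ is at least $m_j$. It equals $m_j$, since either $m_j=t/2$, or $m_j=w_i=z_i$ for some neighbor $i\in A$ of $j$. This proves Claim 2.

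\medskip
So grouping by type partitions the monomials of $S$ into finitely many boxes. Those with $t=k$ partition the monomials of $J(G)^{(k)}$ and have $|F|\leq \nu_o(G)$. The others partition the remaining monomials and have $|F|\leq \nu_o(G)+1$.
\end{proof}

The same boxes give the lower bound in the depth formula \cite[Theorem 3.4]{hktt}, a bound which \cite{sf} quotes from \cite{cv} and \cite{v}. For the upper bound we take the exponents behind the induced matching in \cite[Theorem 3.1]{sf} and use them in a colon ideal; compare \cite[Section 2]{htv}.

\begin{thm} \label{ldepth}
For every integer $k\geq 1$ we have $\depth(S/J(G)^{(k)})\geq n-\nu_o(G)-1$, with equality if $k\geq 2\nu_o(G)-1$.
\end{thm}

\begin{proof}
Put $r=\nu_o(G)$. List the boxes with $t=k$ so that $m_1+\dots+m_n$ is non-increasing. Multiplying a monomial by a variable decreases no entry of its type, so the product lies in the same box or in an earlier one. Hence the first $s$ boxes span an ideal $I_s$, and up to a shift $I_s/I_{s-1}\cong S/(x_i\mid i\in F)$, where $F$ is the fixed set of the $s$-th box. The depth lemma gives $\depth(J(G)^{(k)})\geq n-r$, that is, $\depth(S/J(G)^{(k)})\geq n-r-1$.

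Now let $k\geq 2r-1$, and choose an ordered matching $\{a_1,b_1\},\dots,\{a_r,b_r\}$. Define $\gamma\in\mathbb{N}^n$ by
$$\gamma_{a_i}=r-i,\qquad \gamma_{b_i}=k-1-r+i,$$
and give all other vertices the value $k$. The sum of $\gamma$ over the two ends of an edge is $k-1$ for the edges of the matching. For every other edge it is at least $k$: an edge $\{a_i,b_j\}$ with $i<j$ has sum $k-1+j-i$, an edge $\{b_i,b_j\}$ has sum at least $2k-2r+1$, and each remaining edge has an end with value $k$. Therefore
$$(J(G)^{(k)}:x^\gamma)=\bigcap_{i=1}^r(x_{a_i},x_{b_i})=\prod_{i=1}^r(x_{a_i},x_{b_i}).$$
The factors involve disjoint sets of variables, so this ideal is minimally resolved by the tensor product of $r$ resolutions of length one. Its quotient ring thus has depth $n-r-1$, and \eqref{colon} completes the proof.
\end{proof}

Next we recover \cite[Theorem 3.3]{sf}. The map $\varphi$ below is the graph embedding of that proof, applied directly to exponents. Pulling back a decomposition along a map of monomials is the method of \cite{s3}.

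\begin{thm} \label{mono}
Both $\sdepth(J(G)^{(k)})$ and $\sdepth(S/J(G)^{(k)})$ are non-increasing functions of $k\geq 1$.
\end{thm}

\begin{proof}
For $c\in\mathbb{N}$, let $\varphi(c)=c$ if $c<k/2$, and $\varphi(c)=c+1$ otherwise. Then $c+d\geq k$ if and only if $\varphi(c)+\varphi(d)\geq k+1$. Indeed, both inequalities fail if $c,d<k/2$, both hold if $c,d\geq k/2$, and otherwise they are the same inequality. Let $\Phi$ be the map on monomials which applies $\varphi$ to every exponent. Then $u\in J(G)^{(k)}$ if and only if $\Phi(u)\in J(G)^{(k+1)}$. As $\varphi$ is strictly increasing, the preimage of a box under $\Phi$ is empty or is a box with the same fixed set. So any Stanley decomposition of $J(G)^{(k+1)}$ or $S/J(G)^{(k+1)}$ pulls back to one of $J(G)^{(k)}$ or $S/J(G)^{(k)}$, respectively, with no new fixed sets.
\end{proof}

Since $\depth(J(G)^{(k)})=\depth(S/J(G)^{(k)})+1$, the three theorems give \cite[Corollaries 3.6 and 3.7]{sf}.

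\begin{cor} \label{sineq}
Stanley's inequality holds for $J(G)^{(k)}$ and $S/J(G)^{(k)}$ whenever $k\geq 2\nu_o(G)-1$. Moreover, the Stanley depths of these modules converge as $k\to\infty$, to limits which are at least $n-\nu_o(G)$ and $n-\nu_o(G)-1$, respectively.
\end{cor}

\section{Beyond cover ideals} \label{sec4}

The plan of perturbing the exponents and grouping the monomials by the outcome of a minimization does not need a graph. In general, the compact faces of a polyhedron take the place of ordered matchings.

\begin{thm} \label{poly}
Let $Q\subset\mathbb{R}^n_{\geq 0}$ be defined by a nonempty finite system of inequalities $c_s\cdot y\geq h_s$, with $0\neq c_s\in\mathbb{N}^n$ and positive integers $h_s$. Let $d$ be the largest dimension of a compact face of $Q$, and let $I$ be the ideal spanned by the monomials $x^\alpha$ with $\alpha\in Q$. Then $\sdepth(I)\geq n-d$ and $\sdepth(S/I)\geq n-d-1$.
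\end{thm}

\begin{proof}
Choose $\varepsilon\in\mathbb{R}^n_{>0}$ such that $c_s\cdot\varepsilon<1$ for all $s$ and $1,\varepsilon_1,\dots,\varepsilon_n$ are linearly independent over $\mathbb{Q}$. Give $x^\alpha$ the weight vector $w=\alpha+\varepsilon$, so that $x^\alpha\in I$ if and only if $w\in Q$. In the polytope
$$P(w)=\{(t,y)\mid 0\leq t\leq 1,\ 0\leq y\leq w,\ c_s\cdot y\geq th_s \text{ for all } s\},$$
take the point $(t,y)$ for which $(-t,y_1,\dots,y_n)$ is lexicographically least. Then $t>0$, and $t=1$ if and only if $x^\alpha\in I$. Put $F=\{i\mid y_i=w_i\}$, and call $(t,y,F)$ the type of $x^\alpha$.

A monomial with weight vector $z$ has this type if and only if $z_i=y_i$ for $i\in F$ and $z_i>y_i$ for $i\notin F$. Necessity is clear. Conversely, under these conditions $P(z)$ and $P(w)$ coincide near $(t,y)$. If $P(z)$ had a better point, then by convexity it would have better points arbitrarily close to $(t,y)$, and so would $P(w)$, which is impossible. Thus the monomials of this type form a box with fixed set $F$.

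The point $y/t$ is minimal in $Q$ for the componentwise order. The face containing it in its relative interior is therefore compact, since otherwise we could move backwards along an unbounded direction of that face. By Carath\'eodory's theorem, $y=\lambda_0v_0+\dots+\lambda_dv_d$, where the $v_j$ are vertices of $Q$, $\lambda_j\geq 0$ and $\sum_j\lambda_j=t$. The vertices are rational, so the $\mathbb{Q}$-span of $\lambda_0,\dots,\lambda_d$ contains $t$ and the numbers $y_i=\alpha_i+\varepsilon_i$ for $i\in F$. The choice of $\varepsilon$ now gives $|F|\leq d+1$, and $|F|\leq d$ if $t=1$.

Finally, this expression bounds $y$, so there are finitely many possibilities for $F$ and $(\alpha_i)_{i\in F}$. Two boxes which share these data intersect, and hence are equal. So there are finitely many boxes.
\end{proof}

Write $\ell(I)$ for the analytic spread of $I$ and $\ell_s(I)$ for its symbolic analytic spread. Part (i) below answers Question \ref{q}, and part (ii) is \cite[Conjecture 2.6]{s1}.

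\begin{cor}
Let $I$ be a nonzero proper monomial ideal of $S$.
\begin{itemize}
\item[(i)] If $I$ is squarefree, then $I^{(k)}$ and $S/I^{(k)}$ satisfy Stanley's inequality for all $k\gg 0$.
\item[(ii)] If $I$ is integrally closed, then $\sdepth(I)\geq n-\ell(I)+1$ and $\sdepth(S/I)\geq n-\ell(I)$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The exponents of the monomials of $I^{(k)}$ are the lattice points of $kQ$, where the symbolic polyhedron $Q\subset\mathbb{R}^n_{\geq 0}$ is defined by $\sum_{x_i\in\mathfrak{p}}y_i\geq 1$ for the minimal primes $\mathfrak{p}$ of $I$. The largest dimension of a compact face of $Q$ is $\ell_s(I)-1$ by \cite{hn}, and $\depth(S/I^{(k)})=n-\ell_s(I)$ for $k\gg 0$ by \cite[Theorem 2.4]{hktt}. Apply Theorem \ref{poly} to $kQ$.

(ii) The exponents of the monomials of $I$ are the lattice points of its Newton polyhedron. The largest dimension of a compact face of this polyhedron is $\ell(I)-1$, by \cite{ba} and \cite[Corollary 4.10]{si}. Apply Theorem \ref{poly}.
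\end{proof}

\end{document}
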